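\documentclass[fontsize=11pt,DIV=12]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{d}{=}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Kesten's tail theorem for regular matrices: a proof without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the stationary solution of the random difference equation $R_n=M_nR_{n-1}+Q_n$ in $\R^d$, driven by i.i.d.\ pairs $(M_n,Q_n)$ with $M_n$ invertible. A theorem going back to Kesten \cite{Kesten1973} and Le Page \cite{LePage1983} provides an exponent $\kappa>0$ and a positive continuous function $K$ on the unit sphere with
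$$ \Prob(xR>t)\sim K(x)\,t^{-\kappa}\qquad(t\to\infty,\ |x|=1). $$
We give a short, self-contained proof under the hypotheses of Alsmeyer and Mentemeier \cite{AM2012}. It needs no renewal theorem, change of measure, regeneration or spectral gap. The limit exists because of a maximum principle and an identity for truncated moments. It is positive because $\E|R|^\kappa=\infty$, which follows from uniform integrability. The convergence is uniform in $x$, and the density hypothesis can be weakened to a condition on supports.

\medskip\noindent
\emph{Keywords}: random difference equations; products of random matrices; heavy tails; harmonic functions; maximum principle

\smallskip\noindent
\emph{AMS 2020 Subject Classification} 60H25, 60B20, 39A50
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M,Q),(M_1,Q_1),(M_2,Q_2),\dots$ be i.i.d.\ pairs, each consisting of a real $d\times d$ matrix and a column vector. The letters $x,y,z$ stand for row vectors and $v,w$ for column vectors. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $S$ for the unit sphere of row vectors, and $x^\sim:=x/|x|$. Put $\Pi_0:=I$ and $\Pi_n:=M_1\cdots M_n$. If
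\begin{equation}\label{A1}\tag{A1}
\E\log^+\|M\|<\infty,
\end{equation}
then the Furstenberg--Kesten theorem \cite{FK1960} says that $n^{-1}\log\|\Pi_n\|$ converges a.s.\ to
$$ \beta:=\lim_{n\to\infty}n^{-1}\E\log\|\Pi_n\|\in[-\infty,\infty). $$
When $\beta<0$ and
\begin{equation}\label{A2}\tag{A2}
\E\log^+|Q|<\infty,
\end{equation}
the norms $\|\Pi_n\|$ decay exponentially and $\log^+|Q_n|=o(n)$ a.s. The sums
$$ Q^n:=\sum_{k=1}^n\Pi_{k-1}Q_k\qquad(Q^0:=0) $$
then have an almost sure limit $R$, whose law is the stationary law of the random difference equation $R_n=M_nR_{n-1}+Q_n$. Note that $(M,Q)$ is independent of $R$. Throughout, $R'$ and $R''$ are copies of $R$, independent of each other and of all the pairs above. Splitting the series gives
\begin{equation}\label{stationarity}
MR+Q\eqd R\qquad\text{and}\qquad \Pi_nR'+Q^n\eqd R\quad(n\ge1).
\end{equation}
We shall prove the following result, which is Theorem 1.1 of \cite{AM2012} with uniformity in $x$ added.

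\begin{theorem}\label{thm:main}
Assume \eqref{A1}, \eqref{A2}, $\beta<0$ and the following conditions.
\begin{itemize}
\item[\textup{(A3)}] $M\in GL(d,\R)$ a.s.
\item[\textup{(A4)}] For each $x\in S$ and each nonempty open $U\subset S$, there is $n\ge1$ with $\Prob((x\Pi_n)^\sim\in U)>0$.
\item[\textup{(A5)}] For some $n_0\ge1$, the law of $\Pi_{n_0}$ dominates a positive multiple of Lebesgue measure on some open ball in $GL(d,\R)$.
\item[\textup{(A6)}] No vector $v$ satisfies $Mv+Q=v$ a.s.
\item[\textup{(A7)}] For some $\kappa_0>0$,
$$ \E\inf_{x\in S}|xM|^{\kappa_0}\ge1,\qquad \E\|M\|^{\kappa_0}\log^+\|M\|<\infty,\qquad 0<\E|Q|^{\kappa_0}<\infty. $$
\end{itemize}
Then exactly one $\kappa\in(0,\kappa_0]$ satisfies
\begin{equation}\label{main1}
\lim_{n\to\infty}n^{-1}\log\E\|\Pi_n\|^\kappa=0,
\end{equation}
and there is a continuous function $K:S\to(0,\infty)$ such that
\begin{equation}\label{main2}
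\lim_{t\to\infty}t^\kappa\Prob(xR>t)=K(x)\quad\text{uniformly in }x\in S.
\end{equation}
\end{theorem}

\begin{remark}
Kesten \cite{Kesten1973} announced a version of this theorem, and Le Page \cite{LePage1983} gave a proof based on the renewal theorem of \cite{Kesten1974}. Alsmeyer and Mentemeier \cite{AM2012} combine Goldie's implicit renewal theory \cite{Goldie1991} with Harris regeneration and the Markov renewal theorem of \cite{Als1997}. They obtain $K>0$ from the tail of $\sup_n|x\Pi_n|$ along regeneration epochs, a L\'evy-type inequality and an analysis of the support of $R$. Guivarc'h and Le Page \cite{GL2016} prove multivariate regular variation for strongly irreducible and proximal matrices under stronger moment conditions, using a spectral gap, Kesten's renewal theorem and Kac's recurrence theorem.

Positivity has also been treated separately. For $d=1$, Buraczewski and Damek \cite{BD2017} give a short argument whose inputs are Cram\'er's estimate and the Kesten--Goldie asymptotics. Closest to our argument is the analytic method (see \cite{Gui2006}) by which Buraczewski, Damek, Mentemeier and Mirek \cite{BDMM2013} show, for smoothing transforms satisfying (A4) and (A5), that the tail constant is positive exactly when the critical moment is infinite. They use holomorphic perturbation of transfer operators and moments beyond the critical order. In Section \ref{sec:positive}, one application of H\"older's inequality does this job.
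\end{remark}

\begin{remark}
All earlier proofs of \eqref{main2} known to us rest on a Markov renewal theorem or on the spectral theory of transfer operators. Apart from basic integration theory, the present proof uses only the theorems of Furstenberg--Kesten, Schauder--Tychonoff and Arzel\`a--Ascoli. Its main device is to apply \eqref{stationarity} to \emph{truncated} $\kappa$-th powers. This yields first the bound $\Prob(|R|>t)=O(t^{-\kappa})$, and then the limit of one linear functional of the rescaled tails. A maximum principle shows that this one functional determines both the upper and the lower limit of the tails.
\end{remark}

\begin{remark}
Several ingredients are borrowed, although all are proved below. The construction of eigenfunctions from an eigenmeasure in Section \ref{sec:harmonic} follows \cite{Kesten1973,GL2016}. The comparison of $MR+Q$ with $MR$, the smoothing of the tail and the form of the constant come from \cite{Goldie1991}. Passing to the limit along an extremal sequence is the idea of Erd\H{o}s, Feller and Pollard \cite{EFP1949} in their proof of the lattice renewal theorem. Lemma \ref{lem:infinite} is a soft form of the symmetrization used for positivity in \cite{Goldie1991}. That the tail constant is proportional to the linear growth rate of the critical moment of $Q^n$ is known from work of Buraczewski, Damek and Zienkiewicz \cite{BDZ2016}. What matters for us is that the error in this linear growth stays bounded.
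\end{remark}

\begin{remark}
Condition (A5) is used only through its consequence that the support of some $\Pi_n$ has an interior point. Theorem \ref{thm:main} therefore holds under this weaker condition, which allows purely atomic laws.
\end{remark}

Section \ref{sec:orbits} draws a geometric consequence from (A4) and (A5). In Section \ref{sec:harmonic} we find $\kappa$ and two harmonic functions, and Section \ref{sec:upper} bounds the tail of $R$ from above. Sections \ref{sec:truncated}, \ref{sec:convergence} and \ref{sec:positive} contain the proof of \eqref{main2}. The hypotheses of Theorem \ref{thm:main} are assumed everywhere. Constants $C\in(0,\infty)$ may change from line to line and depend only on the law of $(M,Q)$ and on parameters that have been fixed. We write $f\asymp g$ for $C^{-1}g\le f\le Cg$, and $a_+^s:=(a\vee0)^s$.

\section{Orbits: A consequence of (A4) and (A5)}\label{sec:orbits}

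Let $\Sigma$ be the union, over $n\ge1$, of the supports of the laws of $\Pi_n$ in $GL(d,\R)$. This is a semigroup. By (A4), $(z\Sigma)^\sim$ is dense in $S$ for every $z\in S$. By (A5), $\Sigma$ contains a nonempty open set $B$.

\begin{lemma}\label{lem:orbit}
For each $z\in S$ there is $\theta>0$ with the following property: if $x\ne0$, then $\theta^nx\in z\Sigma$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $x\ne0$. The set $\{xA^{-1}:A\in B\}$ is open, so it contains a positive multiple of $zA'$ for some $A'\in\Sigma$. Hence there is $\mu(x)>0$ such that $\mu(x)x$ lies in $zA'B$, which is an open set contained in $z\Sigma$.

Put $\theta:=\mu(z)$. The multiplicative semigroup $L:=\{\lambda>0:\lambda z\in z\Sigma\}$ then contains an interval $(\theta e^{-\epsilon},\theta e^{\epsilon})$, and with it $(\theta^ne^{-n\epsilon},\theta^ne^{n\epsilon})$ for every $n\ge1$. For large $n$ we thus have $\lambda:=\theta^n/\mu(x)\in L$, and therefore $\theta^nx=\lambda\mu(x)x\in\lambda z\Sigma\subset z\Sigma$.
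\end{proof}

\section{Harmonic functions and the exponent $\kappa$}\label{sec:harmonic}

For $s>0$, let $\mathcal H_s$ be the class of continuous functions $f$ of a row or column vector which are positive away from $0$ and satisfy $f(\lambda\,\cdot)=\lambda^sf$ for $\lambda>0$. Every $f\in\mathcal H_s$ satisfies $f\asymp|\cdot|^s$.

\begin{lemma}\label{lem:eigen}
Fix $s\in(0,\kappa_0]$. There are a number $\rho=\rho(s)>0$ and a probability measure $\nu$ on $S$ with
\begin{equation}\label{eigenmeasure}
\int_S\E\big[|yM|^sg((yM)^\sim)\big]\,\nu(dy)=\rho\int_Sg\,d\nu\qquad\text{for all }g\in\mathcal C(S).
\end{equation}
The function $h(v):=\int_S(yv)_+^s\,\nu(dy)$ belongs to $\mathcal H_s$, and there is $r\in\mathcal H_s$ such that
\begin{equation}\label{eigenfunctions}
\E h(\Pi_nv)=\rho^nh(v),\qquad \E r(x\Pi_n)=\rho^nr(x),\qquad \E\|\Pi_n\|^s\asymp\rho^n
\end{equation}
for all $v$, $x$ and $n\ge0$.
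\end{lemma}

\begin{proof}
By (A3) and (A7), $Tg(y):=\E[|yM|^sg((yM)^\sim)]$ defines a positive operator on $\mathcal C(S)$ with $T1>0$. The map $\nu\mapsto\nu T/\nu(T1)$ is weakly continuous on the compact convex set of probability measures on $S$. By the Schauder--Tychonoff theorem it has a fixed point, which gives \eqref{eigenmeasure}.

The choice $g(y)=(yv)_+^s$ shows that $\E h(Mv)=\rho h(v)$, and by iteration
$$ \rho^nh(v)=\E h(\Pi_nv)=\int_S\E(y\Pi_nv)_+^s\,\nu(dy). $$
Condition (A4) implies
\begin{equation}\label{halfspace}
\sum_{n\ge1}\E(y\Pi_nv)_+^s>0\qquad\text{whenever }y\ne0,\ v\ne0.
\end{equation}
Hence $h(v)>0$ for $v\ne0$, so $h\in\mathcal H_s$. With the standard basis $e_1,\dots,e_d$ we get $\|A\|^s\asymp\sum_ih(Ae_i)$ for all matrices $A$, and thus $\E\|\Pi_n\|^s\asymp\rho^n$.

We have used (A4) only through \eqref{halfspace}, which also holds for the transposed matrices because $M_1^\top\cdots M_n^\top\eqd\Pi_n^\top$. The same construction for $M^\top$ therefore produces $r$. The eigenvalue is again $\rho$, since $\|\Pi_n^\top\|=\|\Pi_n\|$.
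\end{proof}

By \eqref{eigenfunctions}, equation \eqref{main1} means $\rho(\kappa)=1$. So the next lemma proves the first assertion of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:kappa}
The equation $\rho(\kappa)=1$ has exactly one solution in $(0,\kappa_0]$, and $\rho<1$ on $(0,\kappa)$.
\end{lemma}

\begin{proof}
Iteration of \eqref{eigenmeasure} gives $\rho(s)^n=\int_S\E|y\Pi_n|^s\,\nu(dy)$, whence
\begin{equation}\label{sandwich}
\min_{y\in S}\big(\E|y\Pi_n|^s\big)^{1/n}\le\rho(s)\le\big(\E\|\Pi_n\|^s\big)^{1/n}.
\end{equation}
Both bounds are continuous in $s\in(0,\kappa_0]$. Both tend to $\rho(s)$ as $n\to\infty$, by \eqref{eigenfunctions} and $r\asymp|\cdot|^s$. So $\rho$ is a supremum as well as an infimum of continuous functions, and hence continuous. It is log-convex because the upper bounds are.

By (A7) and \eqref{sandwich} with $n=1$, we have $\rho(\kappa_0)\ge1$. Next choose $n$ with $\E\log\|\Pi_n\|<0$. As $s\downarrow0$, the quotient $(\E\|\Pi_n\|^s-1)/s$ decreases to $\E\log\|\Pi_n\|$, so $\rho(s)<1$ for all small $s$. Thus $\rho=1$ has a smallest solution $\kappa$, and log-convexity excludes a second one.
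\end{proof}

\emph{From now on $\nu$, $h$ and $r$ are those belonging to $s=\kappa$}, so that \eqref{eigenmeasure} and \eqref{eigenfunctions} hold for them with $\rho=1$.

\section{Moments and an upper bound for the tail of $R$}\label{sec:upper}

Fix $s\in(0,\kappa)$. By Lemma \ref{lem:eigen}, $\E|\Pi_{k-1}Q_k|^s\le C\rho(s)^k$, where $\rho(s)<1$. We sum over $k>n$, using subadditivity if $s\le1$ and Minkowski's inequality if $s>1$, and obtain
\begin{equation}\label{moments}
\E|R-Q^n|^s\le C\rho(s)^n\quad(n\ge0),\qquad\text{hence}\qquad \E|R|^s+\sup_{n}\E|Q^n|^s<\infty.
\end{equation}

Put $p:=\kappa\wedge1$ and $q:=\kappa-p\in[0,\kappa)$. For $y\in S$, subadditivity (if $\kappa\le1$) or the mean value theorem (if $\kappa>1$) gives
\begin{equation}\label{hoelder}
\big|(yv)_+^\kappa-(yw)_+^\kappa\big|\le C\,|v-w|^p\,(|v|+|w|)^q.
\end{equation}
In particular, for every matrix $A$,
\begin{equation}\label{increment}
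\big|(y(Av+w))_+^\kappa-(yAv)_+^\kappa\big|\le C\,(\|A\|+|w|)^\kappa\,(1+|v|)^q.
\end{equation}
Integration with respect to $\nu(dy)$ shows that the same bounds hold for $|h(v)-h(w)|$ and $|h(Av+w)-h(Av)|$, respectively. By independence and \eqref{moments}, the right side of \eqref{increment} is integrable when $(A,w,v)$ is $(\Pi_n,Q^n,R')$ or $(M,Q,R)$. In particular, we may define the real number
$$ \gamma:=\E\big[h(MR+Q)-h(MR)\big]. $$

\begin{lemma}\label{lem:upper}
$\Prob(|R|>t)\le Ct^{-\kappa}$ for all $t>0$.
\end{lemma}

\begin{proof}
Choose $C_0$ such that $h(Av)\le C_0\|A\|^\kappa h(v)$ for all $A$ and $v$. Since $\|\Pi_n\|\to0$ a.s., we can fix $n$ with $\E[1\wedge2C_0\|\Pi_n\|^\kappa]\le1/2$. The function
$$ \Delta(v):=h(v)\wedge t-\E[h(\Pi_nv)\wedge t] $$
is nonnegative, because $\E h(\Pi_nv)=h(v)$. By the choice of $n$, it is at least $t/2$ when $t<h(v)\le2t$. Using \eqref{stationarity}, we find
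\begin{align*}
\frac t2\,\Prob(t<h(R)\le2t)\le\E\Delta(R')
&=\E\big[h(\Pi_nR'+Q^n)\wedge t-h(\Pi_nR')\wedge t\big]\\
&\le\E\big|h(\Pi_nR'+Q^n)-h(\Pi_nR')\big|.
\end{align*}
The last expectation is finite and does not depend on $t$. Adding these estimates for $t,2t,4t,\dots$ gives $\Prob(h(R)>t)\le C/t$, and the lemma follows from $h\asymp|\cdot|^\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Truncated moments}\label{sec:truncated}

For a function $f$ of a row vector and $t>0$, define the rescaled function
$$ f_t(x):=t^\kappa f(x/t). $$
Then $(f_t)_s=f_{ts}$ and $r_t=r$, and a bound $|f|\le C|\cdot|^\kappa$ passes to every $f_t$ with the same constant. For Borel functions satisfying such a bound, put
$$ J(f):=\int_S\E\bigg[\int_1^{|yM|}f_s(yM)\,\frac{ds}s\bigg]\,\nu(dy), $$
where $\int_1^a=-\int_a^1$ if $a<1$. The triple integral converges absolutely, by (A7) and
$$ |yM|^\kappa\,\big|\log|yM|\big|\le C+\|M\|^\kappa\log^+\|M\|. $$
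For the same reason, \emph{$J$ is continuous along pointwise convergent sequences with a common bound $C|\cdot|^\kappa$}. We set
$$ \alpha:=J(r)=\int_S\E\big[r(yM)\log|yM|\big]\,\nu(dy). $$

Let $G(x):=\Prob(xR>1)$, so that $G_t(x)=t^\kappa\Prob(xR>t)$ is the quantity in \eqref{main2}. Lemma \ref{lem:upper} gives $G\le C|\cdot|^\kappa$. The truncated moments
$$ m(t,x):=\E\big[(xR)_+^\kappa\wedge t^\kappa\big]=\kappa\int_0^tG_s(x)\,\frac{ds}s $$
are continuous in $x$, and for $\lambda>0$ they satisfy
\begin{equation}\label{m:scaling}
m(\lambda t,\lambda x)=\lambda^\kappa m(t,x),\qquad m(\lambda t,x)-m(t,x)=\kappa\int_1^\lambda G_{ts}(x)\,\frac{ds}s.
\end{equation}

\begin{lemma}\label{lem:truncated}
As $t\to\infty$, the difference $m(t,x)-\E m(t,xM)$ has a finite limit for every $x$, and $\kappa J(G_t)\to\gamma$.
\end{lemma}

\begin{proof}
By \eqref{stationarity},
$$ m(t,x)-\E m(t,xM)=\E\big[(x(MR+Q))_+^\kappa\wedge t^\kappa-(xMR)_+^\kappa\wedge t^\kappa\big]. $$
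By \eqref{increment}, the integrand is bounded in modulus by $|x|^\kappa$ times an integrable variable that depends on neither $x$ nor $t$. Dominated convergence gives the first claim, and also
$$ \int_S\big[m(t,y)-\E m(t,yM)\big]\,\nu(dy)\to\gamma. $$
Now \eqref{eigenmeasure} with $g=m(t,\cdot)$ and the first identity in \eqref{m:scaling} show that
$$ \int_Sm(t,y)\,\nu(dy)=\int_S\E m(t|yM|,yM)\,\nu(dy). $$
The integral that tends to $\gamma$ is therefore equal to $\int_S\E[m(t|yM|,yM)-m(t,yM)]\,\nu(dy)$. By the second identity in \eqref{m:scaling}, this is $\kappa J(G_t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Convergence by a maximum principle}\label{sec:convergence}

We first smooth $G$. Fix $b>1$ and put
$$ \varphi(a):=a_+^\kappa\wedge b^\kappa-a_+^\kappa\wedge1,\qquad F(x):=\E\varphi(xR). $$
By \eqref{m:scaling},
$$ F_t(x)=m(bt,x)-m(t,x)=\kappa\int_1^bG_{ts}(x)\,\frac{ds}s. $$
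Hence $0\le F_t\le C|\cdot|^\kappa$. Lemma \ref{lem:truncated} and Fubini's theorem give, as $t\to\infty$,
\begin{equation}\label{F:limits}
F_t(x)-\E F_t(xM)\to0\quad\text{for every }x,\qquad J(F_t)\to\gamma\log b.
\end{equation}

The family $(F_t)_{t>0}$ is equicontinuous on bounded sets. Indeed, $F_t(x)=t^\kappa\E\varphi(xR/t)$, where $\varphi$ is bounded, Lipschitz and zero on $(-\infty,1]$. So for $|x|,|y|\le a$ and any $N>0$, Lemma \ref{lem:upper} yields
\begin{align*}
|F_t(x)-F_t(y)|&\le Ct^\kappa\big[N|x-y|\,\Prob(|R|>t/a)+\Prob(|R|>Nt)\big]\\
&\le C\big(Na^\kappa|x-y|+N^{-\kappa}\big).
\end{align*}

\begin{proposition}\label{prop:extremal}
Let $\ell\in[0,\infty)$ be either of the numbers
$$ \limsup_{t\to\infty}\,\max_{x\in S}\frac{F_t(x)}{r(x)},\qquad \liminf_{t\to\infty}\,\min_{x\in S}\frac{F_t(x)}{r(x)}. $$
Then $\alpha\ell=\gamma\log b$.
\end{proposition}

\begin{proof}
Choose $t_k\to\infty$ and $z_k\in S$ with $F_{t_k}(z_k)/r(z_k)\to\ell$. By the Arzel\`a--Ascoli theorem we may assume that $z_k\to z$ and that $F_{t_k}$ converges locally uniformly to a continuous function $f$. Then $0\le f\le C|\cdot|^\kappa$ and $f(z)=\ell r(z)$. Moreover $F_{t_ks}\to f_s$ for every $s>0$, so \eqref{F:limits} and dominated convergence imply
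$$ \E f(xM)=f(x)\quad\text{for all }x,\qquad J(f_s)=\gamma\log b\quad\text{for all }s>0. $$

Put $u:=f-\ell r$. For $x\ne0$ we have $F_t(x)/r(x)=F_{t/|x|}(x^\sim)/r(x^\sim)$. Hence $u\le0$ everywhere if $\ell$ is the upper limit, and $u\ge0$ everywhere if $\ell$ is the lower limit. On the other hand,
$$ \E u(z\Pi_n)=u(z)=0\qquad\text{for all }n\ge1. $$
Being continuous and of one sign, $u$ vanishes on $z\Sigma$. With $\theta$ from Lemma \ref{lem:orbit}, it follows that for each $x$
$$ f_{\theta^{-n}}(x)=\theta^{-n\kappa}f(\theta^nx)=\ell r(x)\qquad\text{for all large }n. $$
The continuity of $J$ now gives $\gamma\log b=\lim_nJ(f_{\theta^{-n}})=J(\ell r)=\alpha\ell$.
\end{proof}

One more fact is needed. Its proof is given in Section \ref{sec:positive} and uses only Sections \ref{sec:harmonic} and \ref{sec:upper}.

\begin{proposition}\label{prop:positive}
$\gamma>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
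In view of Lemma \ref{lem:kappa}, only \eqref{main2} remains. The two propositions show that $\alpha>0$ and that both choices of $\ell$ equal $\alpha^{-1}\gamma\log b$. Thus $F_t\to(\alpha^{-1}\gamma\log b)\,r$ uniformly on $S$. From $\mathbf 1_{(b,\infty)}\le\varphi/(b^\kappa-1)\le\mathbf 1_{(1,\infty)}$ we get
$$ \frac{F_t}{b^\kappa-1}\le G_t\le\frac{b^\kappa F_{t/b}}{b^\kappa-1}. $$
Let $t\to\infty$ and then $b\downarrow1$. Since $(\log b)/(b^\kappa-1)\to1/\kappa$, we conclude that, uniformly in $x\in S$,
$$ t^\kappa\Prob(xR>t)=G_t(x)\to K(x):=\frac{\gamma}{\alpha\kappa}\,r(x). $$
This function is finite, positive and continuous.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The constant $\gamma$ is positive}\label{sec:positive}

We show that $\E h(Q^n)$ tends to infinity while staying within a bounded distance of $n\gamma$. The first point rests on the next lemma, the only place where (A6) is used.

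\begin{lemma}\label{lem:infinite}
$\E|R|^\kappa=\infty$.
\end{lemma}

\begin{proof}
The variables $W_n:=h(\Pi_n(R'-R''))$ tend to $0$ a.s., and $\E W_n=\E h(R'-R'')$ by \eqref{eigenfunctions}. Furthermore,
$$ W_n\le C\big(|\Pi_nR'+Q^n|^\kappa+|\Pi_nR''+Q^n|^\kappa\big), $$
where both summands have the law of $|R|^\kappa$, by \eqref{stationarity}. If $\E|R|^\kappa$ were finite, $(W_n)$ would be uniformly integrable, so that $\E h(R'-R'')=0$. Then $R'=R''$ a.s., and $R$ would be a.s.\ equal to a constant $v$. By \eqref{stationarity} we would have $Mv+Q=v$ a.s., contrary to (A6).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Define
$$ D(v):=\E\big[h(Mv+Q)-h(Mv)\big]=\E h(Mv+Q)-h(v). $$
The first expression gives $\E D(R)=\gamma$. Since $MQ^n+Q\eqd Q^{n+1}$ and $\E|Q^n|^\kappa<\infty$, the second gives $\E D(Q^n)=\E h(Q^{n+1})-\E h(Q^n)$. Therefore
\begin{equation}\label{telescope}
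\E h(Q^n)-n\gamma=\sum_{k=0}^{n-1}\E\big[D(Q^k)-D(R)\big].
\end{equation}

We estimate $D(v)-D(w)$ in two ways. Applying \eqref{increment} to $D(v)$ and $D(w)$ separately, and \eqref{hoelder} to the pairs $(Mv+Q,Mw+Q)$ and $(Mv,Mw)$, we obtain
$$ |D(v)-D(w)|\le C\,\big(1\wedge|v-w|^p\big)(1+|v|+|w|)^q\le C\,|v-w|^{p/2}(1+|v|+|w|)^q. $$
The total exponent $s:=p/2+q$ is smaller than $\kappa$. So H\"older's inequality (which is not needed if $q=0$) and \eqref{moments} yield
$$ \E|D(Q^k)-D(R)|\le C\big(\E|R-Q^k|^s\big)^{p/(2s)}\big(\E(1+|R|+|Q^k|)^s\big)^{q/s}\le C\rho(s)^{kp/(2s)}. $$
As $\rho(s)<1$, the right side of \eqref{telescope} is bounded in $n$. But $Q^n\to R$ a.s., so Fatou's lemma and Lemma \ref{lem:infinite} give
$$ \liminf_{n\to\infty}\E h(Q^n)\ge\E h(R)=\infty. $$
Hence $n\gamma\to\infty$, that is, $\gamma>0$.
\end{proof}

\end{document}
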